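# Large vector autoregressions: Spurious roots and the recovery of true ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the characteristic roots of a vector autoregression of order $k$, fitted by least squares to $p$ series of length $n$, when $p/n\to\gamma\in(0,1/k)$. The data consist of finitely many dynamic factors plus Gaussian white noise with an arbitrary nonsingular covariance matrix. The roots have a limiting distribution whose outer radius $R$ is determined by an explicit polynomial of degree $k$. For pure white noise the largest modulus of the roots converges to $R$. The roots that stay outside this radius converge to the zeros of an explicit determinant of fixed size. In particular, when strong factors follow an autoregression, each of their roots of modulus greater than $R$ is estimated consistently, while the others leave no trace outside the disc. For weak factors and one lag, the presence of many noise series multiplies the classical attenuation bias by $1-\gamma$.

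## 1. Introduction

The characteristic roots of a fitted vector autoregression (VAR) are a standard summary of multivariate dynamics. Their moduli measure persistence, their arguments give the frequencies of cycles, and the largest of them decides whether the fitted model is stable. In the physical sciences the same computation is known as dynamic mode decomposition. There, the bias caused by measurement noise and the separation of true from spurious eigenvalues are continuing concerns; see [9, 15, 24].

Fitted roots can be large when the data have no serial dependence at all. Granger and Jeon [12] documented this for overfitted autoregressions. Onatski and Uhlig [19] proved that, for a fixed number $p$ of series, the roots become uniformly distributed on the unit circle when $k/\log n\to\infty$ and $k^3/n\to0$. Many applications lie in a different regime, where the order $k$ is moderate but $kp$ is a substantial fraction of $n$. Two questions then arise. How large are the roots produced by noise alone? Which true roots can be seen beyond them, and with what bias? To our knowledge both have been open, even for $k=1$.

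In this paper we answer both questions for every fixed $k$, when the data follow a factor model with Gaussian white noise. The main contributions are: (i) a formula for the limit of the largest spurious root, together with convergence of the empirical distribution of all the roots; and (ii) an equation that locates every root outside the disc of spurious roots. One polynomial governs both results. The effect is large at ordinary sample sizes. For $p=20$, $k=12$ and $n=600$, the formula puts the largest root of white noise at modulus $0.93$.

Much of the random matrix literature on time series concerns Hermitian problems, such as singular values of autocovariance matrices [17] and canonical correlations in cointegration tests [4, 20]. These do not determine the roots, which are eigenvalues of a nonnormal matrix. The closest non-Hermitian results are those of Bose and Hachem [3] and Yao and Yuan [25], who found the limiting eigenvalue distribution of a sample autocovariance matrix of white noise. Recently [6, 14] proved convergence to the Brown measure for polynomials in independent Gaussian matrices. Convergence of an empirical distribution does not locate the extreme eigenvalues. Moreover, the least squares matrix involves an inverse Gram matrix and $k$ shifted copies of the same data.

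Our approach is to show that the sample partial autocorrelation matrices of white noise are asymptotically free. The Szegő recursion for matrix orthogonal polynomials [8] then reduces to a scalar recursion, which we solve exactly. Several ingredients come from earlier work. The comparison of the time shift with a Haar matrix appears in [4]. The independence of the recursion coefficients of a Haar unitary matrix is due to [16], and to [11] in the block case. Outliers are found from a determinant of fixed size, as in [1, 23].

Section 2 describes the model and the estimator. Section 3 states the two theorems, and Section 4 applies them to autoregressive factors. The proofs are collected in the Appendix.

## 2. Model and estimation

### 2.1. Model

We observe $p$-vectors $y_1,\dots,y_n$ satisfying
$$y_t=b+\Lambda x_t+\varepsilon_t, \tag{2.1}$$
where $b$ is a constant vector, $\Lambda$ is a constant $p\times r$ matrix and $x_t$ is a latent process. This decomposition goes back to Peña and Box [21]. We allow $r=0$, in which case $y_t$ is white noise and the conditions on the factors are void.

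**(C1)** The $\varepsilon_t$ are independent $N(0,\Sigma)$ vectors, independent of $\{x_t\}$. The matrix $\Sigma$ is positive definite and $\Lambda$ has rank $r$.

**(C2)** The process $\{x_t\}$ is strictly stationary and ergodic, with mean zero and finite variance. Its law does not depend on $p$.

No bound is placed on the eigenvalues of $\Sigma$. The strength of the factors is measured by
$$\Omega_p=(\Lambda'\Sigma^{-1}\Lambda)^{-1},$$
the error covariance of the generalized least squares estimate of $x_t$ from $y_t$.

**(C3)** $\Omega_p\to\Omega$, and $\log\|\Omega_p^{-1}\|=o(n)$.

We call the factors strong if $\Omega=0$. For integers $i$, put
$$\Gamma(i)=E(x_tx_{t+i}')+\Omega\,\mathbf 1\{i=0\},\qquad G_i=\big(\Gamma(i+j-l)\big)_{0\le l,j<k}.$$

**(C4)** The integers $k\ge1$ and $r\ge 0$ are fixed, $p/n\to\gamma\in(0,1/k)$, and $G_0$ is nonsingular.

### 2.2. The fitted roots

Let $\widehat\Phi_1,\dots,\widehat\Phi_k$ be the coefficient matrices in the least squares regression of $y_t$ on a constant and $y_{t-1},\dots,y_{t-k}$, for $k<t\le n$. The *fitted roots* $\hat z_1,\dots,\hat z_{kp}$ are the zeros of
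$$\det\big(z^kI_p-z^{k-1}\widehat\Phi_1-\cdots-\widehat\Phi_k\big).$$
They are the eigenvalues of the fitted companion matrix, and they do not change under invertible affine transformations of $y_t$. Zeros are always counted with multiplicity.

## 3. Properties of the fitted roots

### 3.1. The spurious roots

Define the polynomial
$$\pi_k(v)=\sum_{i=1}^k\frac{\gamma(1-k\gamma)}{\{1-(k-i)\gamma\}\{1-(k-i+1)\gamma\}}\,v^i. \tag{3.1}$$
Its coefficients are positive and sum to $k\gamma<1$. Hence there is a unique $R\in(0,1)$ such that
$$\pi_k(R^{-2})=1. \tag{3.2}$$

**Theorem 1.** *Under (C1)–(C4), the empirical distribution of the fitted roots converges weakly in probability to a nonrandom probability measure $\mu$ that depends only on $k$ and $\gamma$. Moreover:*

*(i) $\mu$ is rotation invariant, and the outer radius of its support is exactly $R$;*

*(ii) for $k=1$, $R=\sqrt\gamma$ and $\mu\{|z|\le t\}=(1-\gamma)t^2/\{\gamma(1-t^2)\}$ for $0\le t\le R$.*

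**Remark 1.** (i) The law for $k=1$ is the one found for truncations of Haar unitary matrices in [26]. For $k=2$, equation (3.2) reads $\gamma R^{-2}+\gamma(1-2\gamma)R^{-4}=1-\gamma$. In general $(k\gamma)^{1/2}\le R\le(k\gamma)^{1/(2k)}$.

(ii) The radius increases with the order. For $\gamma=0.05$, solving (3.2) with $k=1,2,4,12$ gives $R\approx0.22,\ 0.50,\ 0.74,\ 0.95$.

### 3.2. The roots outside the disc

Theorem 1 says nothing about any set of $o(p)$ roots. To describe the individual large roots, put
$$h(v)=\frac{1-k\gamma}{1-\pi_k(v)}=\sum_{i\ge0}h_iv^i,\qquad \Psi(z)=\sum_{i\ge0}h_iz^{-i}(zG_i-G_{i+1}). \tag{3.3}$$
The function $h$ is analytic and has no zeros in $|v|<R^{-2}$. The $kr\times kr$ matrix $\Psi(z)$ is therefore analytic in $|z|>R^2$, and $\Psi(z)/z\to(1-k\gamma)G_0$ at infinity. Consequently $\det\Psi$ has finitely many zeros in $|z|>R$. Denote them by $\zeta_1,\dots,\zeta_d$. When $r=0$ we set $\det\Psi=1$, so that $d=0$.

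**Theorem 2.** *Assume (C1)–(C4). Fix $\varrho>R$ such that $\varrho<|\zeta_i|$ for all $i$. With probability tending to one, exactly $d$ fitted roots have modulus at least $\varrho$. Suitably labeled, they converge in probability to $\zeta_1,\dots,\zeta_d$.*

**Corollary 1.** *Under (C1)–(C4),*
$$\max_i|\hat z_i|\ \xrightarrow{P}\ \max\{R,|\zeta_1|,\dots,|\zeta_d|\}.$$
*In particular, the limit is $R$ when $y_t$ is Gaussian white noise.*

**Remark 2.** (i) The radius $R$ can be computed from $k$ and $p/n$ alone. It gives a benchmark for the fitted roots that requires no estimate of $\Sigma$.

(ii) Setting $\gamma=0$ in (3.3) gives the classical equation $\det(zG_0-G_1)=0$, which involves autocovariances up to lag $k$. For $\gamma>0$ all lags enter, although only $k$ lags are fitted.

(iii) The factors need not be Gaussian, but the proofs use Gaussianity of the noise. We do not treat growing $k$ or $r$, or fluctuations around the limits.

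## 4. Examples

We first consider strong factors for which the fitted order is large enough.

**Corollary 2.** *Assume (C1)–(C4) with $\Omega=0$. Suppose $x_t$ is a stable VAR of order at most $k$, with innovations uncorrelated with its past. Then $\zeta_1,\dots,\zeta_d$ are exactly the characteristic roots of $x_t$ of modulus greater than $R$.*

**Example 1.** In this setting a true root $\rho\neq0$ separates from the spurious ones if and only if $\pi_k(|\rho|^{-2})<1$. If it separates, it has no asymptotic bias. The threshold does not depend on how fast $\Omega_p$ tends to zero. With $\gamma=0.05$, an AR(1) factor with coefficient $0.8$ separates for $k\le4$ and fails to separate for $5\le k\le 19$.

Next we allow weak factors, and take one lag.

**Corollary 3.** *Assume (C1)–(C4) with $k=1$. Suppose $x_t$ is a stable VAR(1) with coefficient matrix $\Phi$, variance $V$ and innovations uncorrelated with its past. Then $\zeta_1,\dots,\zeta_d$ are the eigenvalues of modulus greater than $\sqrt\gamma$ of*
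$$\Phi(V+\gamma\Omega)(V+\Omega)^{-1}=\Phi-(1-\gamma)\,\Phi\,\Omega(V+\Omega)^{-1}.$$

**Example 2.** The case $\gamma=0$ of this formula is the usual attenuation by measurement error. Adding series of pure noise thus reduces the bias, as long as the root remains outside the disc. For $r=1$, $\Phi=0.99$ and $V=\Omega$, the leading root tends to $0.495$ when $p$ is fixed. When $\gamma=1/2$ it tends to $0.7425$, which exceeds $R\approx0.707$.

## Appendix

A prime denotes transposition without conjugation. Constants $c,C>0$ do not depend on $n$ and may change from line to line.

### A.1. Preliminaries

Put $q=p-r$. Choose a $q\times p$ matrix $B$ with $B\Lambda=0$ and $B\Sigma B'=I_q$. Multiply $y_t-b$ by the invertible matrix with row blocks $\Omega_p\Lambda'\Sigma^{-1}$ and $B$. This leaves the roots unchanged, so we may assume
$$y_t=(s_t',\eta_t')',\qquad s_t=x_t+\Omega_p^{1/2}e_t,$$
where the $(e_t',\eta_t')'$ are independent $N(0,I_p)$ vectors. We take the Gaussian arrays independent for different $n$ and prove almost sure statements.

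Write $Y=n^{-1/2}(y_1,\dots,y_n)'=(Y_1,N)$, where $N$ is $n\times q$ with independent $N(0,1/n)$ entries. Let $S$ be the cyclic shift, $(Sa)_t=a_{t+1\bmod n}$. Put
$$X=(Y,SY,\dots,S^{k-1}Y),$$
and define $X_1$ and $X_0$ in the same way from $Y_1$ and $N$.

Let $J$ be the $n\times(k+1)$ matrix whose first column is the normalized indicator of $\{1,\dots,n-k\}$ and whose other columns are the last $k$ coordinate vectors. The projection $\Pi=I-JJ'$ deletes the rows that wrap around and centers the rest. The fitted roots are thus the eigenvalues of $(X'\Pi X)^{-1}X'\Pi SX$. With
$$A_n(z)=X'\Pi(z-S)X,\qquad T_n(z)=X_0'(z-S)X_0,$$
we have
$$\det A_n(z)=\det(X'\Pi X)\prod_i(z-\hat z_i). \tag{A.1}$$

We use two groups of known facts. See [18] for the terminology of free probability.

**(F1)** A GOE matrix and a strongly convergent family of deterministic matrices converge jointly and strongly, almost surely, to free limits [10]. Strong convergence means that the normalized traces and the operator norms of all polynomials converge. The same holds with a Haar unitary matrix in place of the GOE matrix [7].

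Regard $S$ as a diagonal block of a matrix of order $n+q$, and $N$ as an off-diagonal block of a rescaled GOE matrix of that order. By (F1), $(S,N)$ converges strongly to a pair $(u,\xi)$ in a $C^*$-algebra with faithful trace $\tau=\lim n^{-1}\operatorname{tr}$. The identities of the two diagonal blocks, both written $1$, have traces $1$ and $\gamma$. The element $u$ is a Haar unitary free from $\xi\xi^*$, and $\xi^*\xi$ is invertible. The joint law is unchanged when $u$ is multiplied by a scalar of modulus one.

We say that $B_n$ *tracks* an element $B$ if, for every $\delta>0$, one and the same polynomial approximates within $\delta$ in norm both $B$ and, for all large $n$, $B_n$. By strong convergence, tracking is preserved under sums and products. It is also preserved under inversion when $B$ is invertible.

Let $\mathcal B$ be the second diagonal block algebra, with trace $\tau/\gamma$. On $\mathcal B$ and on $k\times k$ matrices over it, the norm $\|\cdot\|_2$ and the Fuglede–Kadison determinant $\Delta$ refer to the normalized trace. The Brown measure of $B$ is the probability measure $\mu_B$ with $\log\Delta(z-B)=\int\log|z-\zeta|\,d\mu_B(\zeta)$.

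**(F2)** Let $\beta$ be $R$-diagonal. Its Brown measure is rotation invariant. Both its spectral radius and the outer radius of the support of $\mu_\beta$ equal $\|\beta\|_2$. If $f$ is $*$-free from $\beta$, then $f\beta$ is $R$-diagonal, and the symmetrized law of $|f+\beta|$ is the free convolution of the symmetrized laws of $|f|$ and $|\beta|$. See [13] and [18, Lecture 15].

If $\{b_0,\dots,b_m\}$ is $*$-free from an $R$-diagonal $\beta$, then also
$$\|b_0\beta b_1\cdots\beta b_m\|_2=\|\beta\|_2^m\prod_i\|b_i\|_2. \tag{A.2}$$
This follows from the moment–cumulant formula, because the nested pairing is the only noncrossing partition of the word $\beta\cdots\beta\beta^*\cdots\beta^*$ into alternating blocks of even size.

### A.2. The limiting operator

Put
$$\mathcal X=(\xi,u\xi,\dots,u^{k-1}\xi),\qquad T(z)=\mathcal X^*(z-u)\mathcal X,\qquad a_j=\frac{\gamma}{1-j\gamma}.$$
Starting from $\varphi_0=\psi_0=\xi(\xi^*\xi)^{-1/2}$, define
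$$\alpha_j=\psi_j^*u\varphi_j,\qquad D_j=(1-\alpha_j^*\alpha_j)^{1/2},\qquad \widetilde D_j=(1-\alpha_j\alpha_j^*)^{1/2},$$
$$\varphi_{j+1}=(u\varphi_j-\psi_j\alpha_j)D_j^{-1},\qquad \psi_{j+1}=(\psi_j-u\varphi_j\alpha_j^*)\widetilde D_j^{-1}. \tag{A.3}$$

**Lemma 1.** *The recursion defines $\varphi_j,\psi_j,\alpha_j$ for $0\le j<k$. The $\alpha_j$ are $*$-free and $R$-diagonal, with $\|\alpha_j\|_2^2=a_j$. The law of $|\alpha_j|$ has density*
$$\frac{\sqrt{4a_j(1-a_j)-t^2}}{\pi a_j(1-t^2)},\qquad 0<t<2\sqrt{a_j(1-a_j)}, \tag{A.4}$$
*with an additional atom at $1$ if $a_j>1/2$. The row $(\varphi_0,\dots,\varphi_{k-1})$ is an isometry whose range is orthogonal to that of $\chi=u\varphi_{k-1}-\psi_{k-1}\alpha_{k-1}$.*

**Proof.** The assertions depend only on the law of the free pair $(u,\varphi_0\varphi_0^*)$. By (F1), this pair is also the strong limit of $(U,PP^*)$, where $U$ is Haar on $U(n)$ and $P$ consists of the first $q$ coordinate vectors. Run (A.3) with $U$ and $P$.

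Let $\mathcal V_j$ be the column space of $(P,\dots,U^{j-1}P)$, with $\mathcal V_0=\{0\}$. By induction, $\varphi_j$ and $\psi_j$ are isometries onto $\mathcal V_{j+1}\ominus\mathcal V_j$ and $\mathcal V_{j+1}\ominus U\mathcal V_j$. These isometries, and $\alpha_0,\dots,\alpha_{j-1}$, are determined by the restriction of $U$ to $\mathcal V_j$. Given that restriction, $U$ is a Haar distributed isometry from $\mathcal V_j^\perp$ onto $(U\mathcal V_j)^\perp$. Hence the $\alpha_j$ are independent, and $\alpha_j$ is a $q\times q$ corner of a Haar unitary matrix of order $n-jq$.

Since $q/(n-jq)\to a_j$, this corner has the standard limiting singular value law (A.4). Independent bi-unitarily invariant matrices with such limits are asymptotically $*$-free and $R$-diagonal. For $j\le k-2$ we have $a_j<1/2$, so the limit satisfies $\|\alpha_j\|<1$. Thus each step of (A.3), and each orthogonality relation, passes to the strong limit. $\square$

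Define polynomials $\varphi_j(z),\psi_j(z),\chi(z)$ with coefficients in $\mathcal B$ by the same formulas. We keep the $\alpha_j$, replace $u$ by $z$, and start from $\varphi_0(z)=\psi_0(z)=(\xi^*\xi)^{-1/2}$. If $\varphi_j(z)=\sum_lz^lB_l$, then $\varphi_j=\sum_lu^l\xi B_l$, and similarly for $\chi$.

The leading coefficient of each $\varphi_j(z)$ is invertible. So $(\varphi_0,\dots,\varphi_{k-1})$ equals $\mathcal X$ times an invertible triangular matrix. It follows that $\mathcal X^*\mathcal X$ is invertible and $\mathcal X^*\chi=0$. Let $L$ be the leading coefficient of $\chi(z)$. The relation $\mathcal X^*\chi=0$ says that
$$\mathcal C=(\mathcal X^*\mathcal X)^{-1}\mathcal X^*u\mathcal X$$
is the companion matrix of the monic polynomial $\chi(z)L^{-1}$. Elementary row and column operations give
$$T(z)=E_1(z)\operatorname{diag}\{\chi(z),1,\dots,1\}E_2(z),\qquad \Delta(z-\mathcal C)^k=\Delta\{\chi(z)L^{-1}\}. \tag{A.5}$$
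Here $E_1,E_2$ and their inverses are bounded locally uniformly in $z$ and $\gamma$.

Let $\mu=\mu_{\mathcal C}$, and let $\nu_z$ be the law of $|T(z)|$. Since $T(z)=\mathcal X^*\mathcal X(z-\mathcal C)$,
$$\int\log t\,d\nu_z(t)=\log\Delta(\mathcal X^*\mathcal X)+\int\log|z-\zeta|\,d\mu(\zeta). \tag{A.6}$$

**Lemma 2.** *(i) $T(z)$ is invertible for $|z|>R$.*

*(ii) $\mu$ is rotation invariant, and its support has outer radius $R$.*

*(iii) For $|z|<1$ and $t>0$, $\nu_z([0,t])\le Ct$, where $C$ is locally uniform in $\gamma\in(0,1/k)$.*

**Proof.** The polynomials (3.1) of orders $j\le k$ satisfy
$$\pi_0=0,\qquad \pi_{j+1}(v)=v\{a_j+(1-a_j)\pi_j(v)\}. \tag{A.7}$$
Let $R_j$ solve $\pi_j(R_j^{-2})=1$, and put $R_0=0$. For $j\ge1$, (A.7) gives $\pi_{j+1}(R_j^{-2})=R_j^{-2}>1$. Hence $R_0<R_1<\dots<R_k=R$.

Put $v=|z|^{-2}$ and abbreviate $\pi_j=\pi_j(v)$. We claim that for $j<k$ and $|z|>R_j$, the element $\varphi_j(z)$ is invertible, and $f_j=\varphi_j(z)^{-1}\psi_j(z)$ satisfies
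$$\sigma_j:=\|f_j\|_2^2=1+\frac{(v-1)\pi_j}{a_jv(1-\pi_j)}. \tag{A.8}$$
This is clear for $j=0$. Suppose it holds for $j$. The factor $(\xi^*\xi)^{-1/2}$ cancels in $f_j$, so $f_j$ lies in the unital $C^*$-algebra generated by $\alpha_0,\dots,\alpha_{j-1}$. Thus $\beta_j=z^{-1}f_j\alpha_j$ is $R$-diagonal. By (A.7) and (A.8),
$$\|\beta_j\|_2^2=a_jv\sigma_j=\frac{\pi_{j+1}-\pi_j}{1-\pi_j}. \tag{A.9}$$
This is less than $1$ when $|z|>R_{j+1}$, and then $1-\beta_j$ is invertible by (F2).

For such $z$ and $j\le k-2$, the element $\varphi_{j+1}(z)=z\varphi_j(z)(1-\beta_j)D_j^{-1}$ is therefore invertible. Using $D_j\alpha_j^*=\alpha_j^*\widetilde D_j$, we obtain
$$f_{j+1}=D_j(1-\beta_j)^{-1}(z^{-1}f_j-\alpha_j^*)\widetilde D_j^{-1}=-\alpha_j^*+z^{-1}\sum_{m\ge0}D_j\beta_j^mf_j\widetilde D_j.$$
Multiplying $\alpha_j$ by a scalar of modulus one preserves the joint law and multiplies these terms by distinct powers of that scalar. So the terms are orthogonal.

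To compute their norms, represent $\alpha_j$ in law as $w_1Bw_2$. Here $B\ge0$ has the law of $|\alpha_j|$, the $w_i$ are Haar unitaries, and $B,w_1,w_2,f_j$ are $*$-free. Applying (A.2) to the $R$-diagonal element $w_2f_jw_1$ gives
$$\|D_j\beta_j^mf_j\widetilde D_j\|_2^2=(1-a_j)^2\sigma_j(a_jv\sigma_j)^m.$$
Summing over $m$,
$$\sigma_{j+1}=a_j+\frac{(1-a_j)^2v\sigma_j}{1-a_jv\sigma_j}=1+\frac{(1-a_j)(v\sigma_j-1)}{1-a_jv\sigma_j}.$$
By (A.7)–(A.9),
$$v\sigma_j-1=\frac{(v-1)\pi_{j+1}}{a_jv(1-\pi_j)},\qquad 1-a_jv\sigma_j=\frac{1-\pi_{j+1}}{1-\pi_j}.$$
Since $a_j/(1-a_j)=a_{j+1}$, this proves (A.8) for $j+1$, and hence the claim.

For $|z|>R_{k-1}$ we now have $\chi(z)=z\varphi_{k-1}(z)(1-\beta_{k-1})$. Together with (A.5) and (A.9), this proves (i).

Rotating $u$ replaces $\mathcal C$ by a unitary conjugate of the correspondingly rotated $\mathcal C$. So $\mu$ is rotation invariant, and by (i) it is carried by $|z|\le R$. Take $R_{k-1}<|z|<R$. The factorizations above and (A.5) give
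$$\Delta(z-\mathcal C)^k=|z|^k\prod_{j<k}\Delta(1-\beta_j).$$
All the Brown measures involved are rotation invariant, so this says
$$k\int\log_+\frac{|\zeta|}{|z|}\,d\mu(\zeta)=\sum_{j<k}\int\log_+|\zeta|\,d\mu_{\beta_j}(\zeta).$$
By (A.9), $\|\beta_{k-1}\|_2>1$. The right side is therefore positive by (F2), so $\mu$ has mass outside the circle of radius $|z|$. This proves (ii).

Now let $|z|<1$. The recursion gives, with all polynomials evaluated at $z$,
$$\psi_{j+1}\psi_{j+1}^*-\varphi_{j+1}\varphi_{j+1}^*=\psi_j\psi_j^*-|z|^2\varphi_j\varphi_j^*.$$
Hence $\psi_j\psi_j^*\ge\varphi_j\varphi_j^*$ for every $j<k$. If $\psi_j(z)$ is invertible, then $g_j=\psi_j(z)^{-1}\varphi_j(z)$ is a contraction. For $j\le k-2$ we have $\|\alpha_j\|<1$, so
$$\psi_{j+1}(z)=\psi_j(z)(1-zg_j\alpha_j^*)\widetilde D_j^{-1}$$
is invertible too. These inverses are bounded locally uniformly in $\gamma$.

We have $\chi(z)=\psi_{k-1}(z)(zg_{k-1}-\alpha_{k-1})$. By (A.5), it remains to bound the law of $|zg_{k-1}-\alpha_{k-1}|$ near zero. The two summands are $*$-free, so by (F2) its symmetrization is a free convolution. Let $F$ be the Cauchy transform of this convolution, and $F_\alpha$ that of the symmetrized law of $|\alpha_{k-1}|$.

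By subordination [2], $F$ is $F_\alpha$ composed with an analytic self-map of the upper half-plane. By symmetry this map preserves the imaginary axis. On that axis $F_\alpha$ is bounded, because (A.4) is bounded near zero. The mass of $[0,t]$ is at most $2t|F(\mathrm it)|$, which proves (iii). $\square$

### A.3. Reduction to a determinant of fixed size

For $|z|>R$, define
$$\Theta_n(z)=I-(z-S)X_0T_n(z)^{-1}X_0'.$$
By Lemma 2(i) this exists for large $n$, and it tracks $\Theta(z)=1-(z-u)\mathcal XT(z)^{-1}\mathcal X^*$.

**Lemma 3.** *Let $|z|>R$, and let $\mathbf a_n,\mathbf b_n\in\mathbb C^n$ be independent of $N$, with almost surely bounded norms. Then, almost surely,*
$$\mathbf a_n'\{\Theta_n(z)-h(S/z)\}\mathbf b_n\to0.$$

**Proof.** Let $\mathcal E$ be the trace preserving conditional expectation onto the functions of $u$. We identify these with functions of $\omega$ on the unit circle.

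Let $P_n$ be a fixed polynomial in $S,S',NN'$, with limit $P$. By Wick's formula, $EP_n$ is a linear combination of powers $S^j$ with $|j|$ bounded independently of $n$. For large $n$ the coefficient of $S^j$ is $n^{-1}E\operatorname{tr}(S^{-j}P_n)$, which tends to $\tau(u^{-j}P)$. Thus $\|EP_n-(\mathcal EP)(S)\|\to0$.

Given the two vectors, the Gaussian Poincaré inequality in $L^4$ shows that $\mathbf a_n'P_n\mathbf b_n$ has fourth central moment $O(n^{-2})$. Hence $\mathbf a_n'\{P_n-(\mathcal EP)(S)\}\mathbf b_n\to0$ almost surely. Since $\mathcal E$ is a contraction, this extends to tracking sequences. It remains to prove that
$$\theta_z:=\mathcal E\Theta(z)\quad\text{equals}\quad h(\omega/z).$$
Both sides are analytic in $|z|>R$, so we may take $|z|$ large.

Rotating $z$ and $u$ together leaves $\Theta(z)$ unchanged. So the $j$th Fourier coefficient of $\theta_z$ is a constant times $z^{-j}$. Since $\Theta(z)$ stays bounded at infinity, the coefficients with $j<0$ vanish. Hence $\theta_z(\omega)=\tilde h(\omega/z)$ for a power series $\tilde h$ that converges near zero, with $\tilde h(0)=\tau\{\Theta(z)\}=1-k\gamma\ne0$.

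For monomials $P$ of the appropriate block shapes, Gaussian integration by parts gives in the limit
$$\mathcal E(\xi P)=\sum_{P=P_1\xi^*P_2}\tau(P_1)\,\mathcal E(P_2),\qquad \tau(\xi^*P)=\sum_{P=P_1\xi P_2}\tau(P_1)\tau(P_2). \tag{A.10}$$
The additional terms arising from real entries are $O(n^{-1})$ in normalized trace.

These rules extend to expressions containing $H=T(z)^{-1}$. A cut inside $H$ is then computed as $-H(\text{cut in }T)H$. To justify this, choose $c>0$ with $\|1-cT(z)/z\|<1$ and expand $H$ in a geometric series. The series of cut terms converges absolutely.

Put $\kappa_{jl}=\tau(H_{jl})$, $\kappa(\omega)=\sum_{j,l}\kappa_{jl}\omega^{j-l}$ and $m(\omega)=(z-\omega)\theta_z(\omega)$. Apply the first rule to the initial $\xi$ in
$$\mathcal XH\mathcal X^*=\sum_{j,l}u^j\xi H_{jl}\xi^*u^{-l}.$$
The cuts at the final $\xi^*$ give $\kappa$. The cuts inside $H$ give $-\kappa\,\mathcal E\{(z-u)\mathcal XH\mathcal X^*\}$. So $\mathcal E(\mathcal XH\mathcal X^*)=\kappa\theta_z$, and $\theta_z=1-(z-\omega)\kappa\theta_z$. Equivalently,
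$$\frac1{m(\omega)}=\frac1{z-\omega}+\kappa(\omega). \tag{A.11}$$

Next apply the second rule to the initial $\xi^*$ in the $(l,j)$ entry of $\mathcal X^*(z-u)\mathcal XH=I$. The two kinds of cuts combine in the same way, giving
$$\gamma\mathbf 1\{l=j\}=\sum_{i=0}^{k-1}\tau\{u^{-l}\Theta(z)(z-u)u^i\}\kappa_{ij}=\sum_{i=0}^{k-1}\widehat m(l-i)\kappa_{ij}, \tag{A.12}$$
where $\widehat m$ denotes the Fourier coefficients of $m$.

The matrix $(\widehat m(l-i))$ is lower triangular Toeplitz. Its inverse is the Toeplitz matrix with symbol $1/m$. Write $1/\{(1-v)\tilde h(v)\}=\sum_{i\ge0}c_iv^i$. Then (A.12) gives
$$\kappa(\omega)=\frac\gamma z\sum_{i<k}(k-i)c_i(\omega/z)^i.$$
Comparing coefficients in (A.11), we find $c_i=1/\{1-\gamma(k-i)_+\}$. Therefore
$$\frac1{\tilde h(v)}=c_0-\sum_{i=1}^k(c_{i-1}-c_i)v^i=\frac{1-\pi_k(v)}{1-k\gamma},$$
so $\tilde h=h$. $\square$

**Lemma 4.** *Almost surely, uniformly on compact subsets of $\{R<|z|\le\infty\}$, the matrices $z^{-1}T_n(z)$ have bounded inverses for large $n$, and*
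$$z^{-kr}\frac{\det A_n(z)}{\det T_n(z)}\longrightarrow h(0)^k\,h(1/z)\,z^{-kr}\det\Psi(z). \tag{A.13}$$
*Moreover, $\|(X'\Pi X)^{-1}\|$ is bounded for large $n$.*

**Proof.** The first assertion follows from Lemma 2(i), the invertibility of $\mathcal X^*\mathcal X$, tracking and compactness.

The matrix $A_n(z)$ is the Schur complement of the block $J'J=I$ in $(X,J)'((z-S)X,J)$. Eliminating the block $T_n(z)$ instead gives
$$\frac{\det A_n(z)}{\det T_n(z)}=\det\big\{(X_1,J)'\,\Theta_n(z)\,((z-S)X_1,J)\big\}. \tag{A.14}$$
This matrix has fixed size. By Lemma 3, we may replace $\Theta_n(z)$ by the norm convergent series $h(S/z)$.

By (C2), (C3) and the ergodic theorem, $X_1'S^iX_1\to G_i$ for each fixed $i$. Also $n^{-1}\sum_ts_t\to0$ and $\max_{t\le n}\|s_t\|=o(\sqrt n)$, so $J'S^iX_1\to0$ for every fixed integer $i$. Finally, $J'h(S/z)J$ converges to a triangular matrix with diagonal $h(1/z),h(0),\dots,h(0)$. This proves (A.13) on a countable dense set. The left side is analytic in $1/z$ and locally bounded, so Vitali's theorem gives locally uniform convergence.

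The same argument applies to the entries of the matrix in (A.14), after its first $kr$ columns are divided by $z$. At $z=\infty$ it shows that the Schur complement of $X_0'X_0$ in $(X,J)'(X,J)$ has a nonsingular limit. So $(X,J)'(X,J)$ has a bounded inverse, and $(X'\Pi X)^{-1}$ is a block of that inverse. $\square$

### A.4. A lower bound for determinants

Inside the disc we must show that $\det A_n(z)$ is not abnormally small. We regularize the matrix by a perturbation, in the spirit of [22]. The next lemma allows the perturbation to be designed by hand on a small fraction of the observations. The Carbery–Wright inequality is also applied to determinants in [14].

Fix an integer $\ell\ge1$. Let $\mathcal P$ be the complex linear span of all products of $\ell$ minors of an $M\times p$ matrix $Z$. The minors may have any sizes, and the empty minor equals $1$.

**Lemma 5.** *Let $1\le M\le p/4$, let $p/n\to\gamma$, and let $W$ be $M\times p$ with independent $N(0,1/n)$ entries. There is $C=C(\ell,\gamma)$ such that, for large $n$ and every $Q\in\mathcal P$, with probability at least $1-e^{-M}$,*
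$$|Q(W)|\ge(Cp/M)^{-CM}\sup\{|Q(Z)|:Z\in\mathbb C^{M\times p},\ \|Z\|\le3\}.$$

**Proof.** We may normalize so that $E|Q(W)|^2=1$. Let $V_i$ be the conditional expectation of $|Q(W)|^2$ given the first $i$ rows. As a function of row $i$, it is a nonnegative polynomial of degree at most $2\ell$ with mean $V_{i-1}$. For such a polynomial, the Carbery–Wright inequality [5] gives, in any dimension,
$$P(V_i\le tV_{i-1}\mid\text{first }i-1\text{ rows})\le C_\ell\,t^{1/(2\ell)}.$$
Successive conditioning yields $E\,V_M^{-1/(4\ell)}\le C^M$. By Markov's inequality, $|Q(W)|\ge C^{-M}$ with probability at least $1-e^{-M}$. It remains to bound the supremum by $(Cp/M)^{CM}$.

The space $\mathcal P$ is invariant under translations and under right multiplication of $Z$ by matrices. Its dimension is at most $D=\binom{M+p}{M}^{\ell}$. Put $\widetilde Q(Z)=E\,Q(Z+W)$, which belongs to $\mathcal P$. This transform sends Hermite polynomials to monomials. Consequently
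$$Q(Z)=E\,\widetilde Q(Z+\mathrm iW),\qquad E|\widetilde Q(W_{\mathbb C})|^2=1,$$
where $W_{\mathbb C}$ has independent circular complex Gaussian entries of variance $1/n$.

With probability at least $1/2$, the smallest singular value of $W_{\mathbb C}$ exceeds a constant $c_0>0$. By unitary invariance there is a matrix $Z_0$ with this property and with
$$\int_{U(p)}|\widetilde Q(Z_0U)|^2\,dU\le2.$$
The functions $U\mapsto P(Z_0U)$, $P\in\mathcal P$, form a translation invariant space on $U(p)$. Its reproducing kernel is constant on the diagonal and equals its dimension there. Hence $|\widetilde Q(Z_0U)|\le\sqrt{2D}$ for all unitary $U$.

By the maximum principle the same bound holds for all contractions $U$. It therefore holds for $\widetilde Q(Z)$ whenever $\|Z\|\le c_0$. Since $\widetilde Q$ has degree at most $\ell M$,
$$|\widetilde Q(Z)|\le\sqrt{2D}\,(1+\|Z\|/c_0)^{\ell M}\qquad\text{for all }Z.$$
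Gaussian concentration gives $E(1+\|W\|)^{\ell M}\le C^M$. Thus $|Q(Z)|\le C^M\sqrt D$ for $\|Z\|\le3$. The bound $D\le\{e(M+p)/M\}^{\ell M}$ completes the proof. $\square$

### A.5. Proofs of the main results

**Proof of Theorem 1.** The matrix $A_n(z)$ has bounded norm. It is obtained from $T_n(z)$ by adjoining $kr$ rows and columns and adding a matrix of bounded rank. So its singular value distribution converges to $\nu_z$. In the same way, using Lemma 4,
$$(kp)^{-1}\log\det(X'\Pi X)\to\log\Delta(\mathcal X^*\mathcal X).$$
We show that for almost every $z$, almost surely,
$$(kp)^{-1}\log|\det A_n(z)|\to\int\log t\,d\nu_z(t). \tag{A.15}$$
For $|z|\ge1$ with $\det\Psi(z)\ne0$, this follows from Lemma 4. Fix $|z|<1$. The upper bound in (A.15) follows from the convergence of the singular values and the norm bound. We prove the lower bound in three steps.

Fix a small $\epsilon>0$; the constants below do not depend on it. Put $m=\lfloor\epsilon n\rfloor$ and $M=2k+4(2k+1)m$. Let $\mathcal I$ consist of the first $k$ and the last $M-k$ time indices.

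*Step 1: setting the rows in $\mathcal I$ to zero.* Let $Y^0$ be $Y$ with these rows set to zero, and let $A^0$ be $A_n(z)$ computed from $Y^0$. The remaining $n-M$ consecutive observations satisfy (C1)–(C4), with ratio $\gamma/\{1-4(2k+1)\epsilon\}$. Up to bounded rank and the factor $1-M/n$, the matrix $A^0$ is the corresponding matrix for this shorter sample. By Lemma 2(iii), for small enough $c$ and large $n$, at most $m$ singular values of $A^0$ are below $c\epsilon$.

Number the $p\times p$ blocks of $A^0$ from $0$ to $k-1$. Deleting block row $0$ and block column $k-1$ leaves
$$A^\flat=(SX^\flat)'\Pi(zX^\flat-SX^\flat),\qquad X^\flat=(Y^0,\dots,S^{k-2}Y^0).$$
Because of the zero rows, $\|\Pi SX^\flat a\|=\|\Pi X^\flat a\|$ for every vector $a$. A centered sum of squares can only decrease when rows are discarded. So Lemma 4 for the shorter sample gives $\|\Pi X^\flat a\|\ge c\|a\|$. Therefore
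$$|a^*A^\flat a|\ge(1-|z|)\|\Pi X^\flat a\|^2\ge c\|a\|^2,$$
and $A^\flat$ has a bounded inverse.

Let $K$ be the $p\times p$ Schur complement of $A^\flat$ in $A^0$, with $K=A^0$ if $k=1$. Then $A^0=P_1\operatorname{diag}(K,I)P_2$, where $P_1,P_2$ and their inverses are bounded. Subtracting a matrix $F$ from block $(0,k-1)$ of $A^0$ replaces $K$ by $K-F$ and leaves $P_1,P_2$ unchanged.

Choose $F$ to be the partial isometry of rank $m$ for which $K-F$ has the $m$ smallest singular values of $K$ increased by one. The resulting matrix $A^1$ has all its singular values at least $c\epsilon$.

*Step 2: realizing $A^1$ by complex observations.* Write $F=4\sum_{j=1}^m\mathbf u_j\mathbf v_j'$, where each of the families $\{2\mathbf u_j\}$ and $\{2\mathbf v_j\}$ is orthonormal in $\mathbb C^p$. Keep the first $k$ rows of $Y^0$ zero. Fill the last $M-k$ rows with $k$ zero rows, followed by one string of $2k+1$ rows for each $j\le m$ and $l\in\{0,1,2,3\}$:
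$$\mathrm i^l\mathbf u_j',\quad\underbrace{0,\dots,0}_{k-1},\quad\mathrm i^{-l}\mathbf v_j',\quad\underbrace{0,\dots,0}_{k}.$$
The inserted $M\times p$ matrix $Z$ has norm at most $\sqrt2$.

Summing over $l$ shows that the insertion changes neither the column sums nor the matrix $Y'Y$. Because of the spacing, it does not change $Y'S^iY$ for $0<|i|<k$, and it adds exactly $F$ to $Y'S^kY$. The rows deleted by $\Pi$ remain zero in both $X$ and $SX$. Since $Y'S^kY$ occurs only in block $(0,k-1)$, with a minus sign, these data turn $A_n(z)$ into $A^1$.

The rank of $A^1-A_n(z)$ is at most $2kM$. We combine interlacing of singular values with the bound $\|A_n(z)\|\le C$ and the lower bound from Step 1. This gives
$$\liminf_n\,(kp)^{-1}\log|\det A^1|\ge\int\log\max(t,c\epsilon)\,d\nu_z(t)-C\epsilon\log(1/\epsilon). \tag{A.16}$$

*Step 3: returning to the actual observations.* Condition on $\{x_t\}$ and on the rows outside $\mathcal I$. Regard $\det A_n(z)$ as a polynomial $Q(W)$ in the matrix $W$ with rows $n^{-1/2}(e_t',\eta_t')$, $t\in\mathcal I$.

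By the Cauchy–Binet formula, $Q$ is a linear combination of products of two maximal minors of $X$. By Laplace expansion, each such minor is a linear combination of products of $k$ maximal minors of $Y$. Each of those is a linear combination of minors of $W$. Hence $Q\in\mathcal P$ with $\ell=2k$.

The data of Step 2 correspond to a value $W=(W_1,W_2)$, where $W_1$ has $r$ columns, $\|W_1\|\le C\|\Omega_p^{-1/2}\|$ and $\|W_2\|\le\sqrt2$. The polynomial $t\mapsto Q(tW_1,W_2)$ has degree at most $2kr$. Compare its value at $t=1$ with its maximum on $|t|=1/(1+\|W_1\|)$. By (C3),
$$|\det A^1|\le e^{o(n)}\sup_{\|Z\|\le3}|Q(Z)|.$$
Lemma 5, the Borel–Cantelli lemma and (A.16) now give, almost surely,
$$\liminf_n\,(kp)^{-1}\log|\det A_n(z)|\ge\int\log t\,d\nu_z(t)-C\epsilon\log(1/\epsilon).$$
Letting $\epsilon\to0$ along a sequence proves (A.15).

By (A.1), (A.6), (A.15) and Fubini's theorem, almost surely the functions $(kp)^{-1}\sum_i\log|z-\hat z_i|$ converge almost everywhere to $\int\log|z-\zeta|\,d\mu(\zeta)$. The fitted roots are bounded for large $n$, by Lemma 4 near infinity. These functions are therefore bounded in $L^2_{\rm loc}$, and so converge in $L^1_{\rm loc}$. Taking Laplacians gives weak convergence of the empirical distribution to $\mu$.

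Assertion (i) is Lemma 2(ii). For $k=1$, $\mathcal C$ is similar to $\alpha_0$, the compression of a Haar unitary by a free projection of trace $\gamma$. The $S$-transform of $\alpha_0^*\alpha_0$ is $\mathcal S(w)=(1+\gamma w)/\{\gamma(1+w)\}$. By [13], the Brown measure gives mass $w$ to the disc of radius $\mathcal S(w-1)^{-1/2}$, for $0<w\le1$. This is assertion (ii). $\square$

**Proof of Theorem 2.** By Lemma 4, $\det T_n(z)$ has no zeros in $|z|\ge\varrho$ for large $n$. By (A.1), the fitted roots in that region are the zeros of the left side of (A.13). The right side is nonzero at infinity and on $|z|=\varrho$. Since $h$ does not vanish, its zeros in $|z|>\varrho$ are exactly $\zeta_1,\dots,\zeta_d$. Hurwitz's theorem, in the variable $1/z$, completes the proof. $\square$

**Proof of Corollary 1.** If $d\ge1$, apply Theorem 2. If $d=0$, Theorem 2 gives the upper bound $R$, and Theorem 1(i) gives the matching lower bound. $\square$

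**Proof of Corollary 2.** The Yule–Walker equations give $G_i=G_0C_x^i$ for all $i\ge0$, where $C_x$ is the transposed companion matrix of $x_t$ regarded as a VAR($k$). Thus
$$\Psi(z)=G_0\,h(C_x/z)\,(z-C_x).$$
For $|z|>R$, the eigenvalues of $C_x/z$ have modulus less than $R^{-1}<R^{-2}$. So $h(C_x/z)$ is invertible, and the zeros of $\det\Psi$ in this region are those of $\det(z-C_x)$. $\square$

**Proof of Corollary 3.** Here $h(v)=(1-\gamma)/(1-\gamma v)$, $G_0=V+\Omega$, and $G_i=V(\Phi')^i$ for $i\ge1$. Hence
$$\Psi(z)=Vh(\Phi'/z)(z-\Phi')+(1-\gamma)z\Omega=(1-\gamma)z\,\{z(V+\Omega)-(V+\gamma\Omega)\Phi'\}\,(z-\gamma\Phi')^{-1}.$$
The last factor is finite and invertible for $|z|>\sqrt\gamma$. The zeros of $\det\Psi$ in this region are therefore the eigenvalues of $(V+\Omega)^{-1}(V+\gamma\Omega)\Phi'$ that lie there. Transposing gives the stated matrix. $\square$
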